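\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\numbered}[1]{\par\medskip\noindent\refstepcounter{theorem}{\bf #1 \thetheorem.} }
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Substitutional systems with stationary Bratteli diagrams: a complete characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which substitutional dynamical systems are conjugate to the Vershik map of a stationary ordered Bratteli diagram. The substitution is not assumed to be primitive, aperiodic, growing or nesting. A stationary model exists if and only if two conditions on periodic blocks hold. The first forbids blocks that grow exponentially, and the second asks for a positive solution of a finite linear system. Either condition can fail while the other holds. In particular, every aperiodic substitutional system has a stationary model. Whenever a model exists, it can be chosen with the least possible number of minimal paths. Conversely, a stationary Bratteli--Vershik system, with or without periodic and isolated points, is substitutional if and only if it contains no odometer.
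\end{abstract}

\section{Introduction}

Ordered Bratteli diagrams give combinatorial models for homeomorphisms of zero-dimensional compact spaces. Herman, Putnam and Skau \cite{HPS} constructed such a model for every Cantor minimal system, and it is natural to ask which systems come from diagrams that repeat from level to level. In the minimal case the answer is due to Forrest \cite{F} and to Durand, Host and Skau \cite{DHS}. Stationary properly ordered diagrams give the infinite primitive substitutional systems and the stationary odometers.

Bezuglyi, Kwiatkowski and Medynets \cite{BKM} carried this correspondence beyond minimality. They proved that an aperiodic Vershik map of a stationary diagram with perfect path space is substitutional if and only if none of its minimal components is an odometer. In the other direction, they found a stationary model for every aperiodic substitution with the {\it nesting property}. This means that the images of growing letters all begin, or all end, with a growing letter.

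Parts of this theory have since been extended. Berth\'e, Steiner, Thuswaldner and Yassawi \cite{BSTY} proved recognizability at the non-periodic points of an arbitrary substitutional system, and obtained measurable Bratteli--Vershik models for growing sequences of morphisms. Shimomura proved that finite rank systems without odometers are expansive even when they have periodic points \cite{S1}, and described some substitutional systems by stationary graph coverings \cite{S2}. Maloney and Rust \cite{MR} showed that a minimal substitutional system is conjugate to a primitive one, so nesting is not needed in the minimal case. Yuasa \cite{Y} studied a class of non-primitive substitutions whose systems contain a fixed point. We know of no earlier result that removes the nesting property in general, or that decides the case with periodic points.

Does every substitutional system have a stationary model? We show that this is true for aperiodic systems and false in general, and we describe all the exceptions (Theorem \ref{main}). The obstructions come from {\it runs}, the maximal blocks on which a point follows a periodic orbit. If that orbit contains a growing letter, then long runs grow exponentially under the substitution, whereas in a stationary diagram they grow linearly. Otherwise the substitution adds $e(\alpha)$ letters to a run at its left end $\alpha$ and $e(\beta)$ letters at its right end $\beta$, and these numbers may vanish. A stationary model exists precisely when there are no exponentially growing runs and the linear growth can be redistributed so that every end grows. The latter means that the equations
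$$f(\alpha)+f(\beta)=\kappa\,\bigl(e(\alpha)+e(\beta)\bigr)$$
have a positive solution, where the multiplier $\kappa$ may differ between certain independent parts of the system.

As in \cite{BKM}, a substitution is a map $\sigma:A\to A^+$ on a finite alphabet; erasing morphisms are not treated. We write $v\prec w$ if $v$ is a factor of $w$. The space $X_\sigma\subset A^{\Z}$ consists of the sequences all of whose factors occur in words $\sigma^n(a)$, $a\in A$. It is assumed to be non-empty, and $T$ is the shift. The language of a subshift $Y$ is $L(Y)$. A letter $a$ is {\it growing} if $|\sigma^n(a)|\to\infty$, and {\it short} otherwise. Odometers are always infinite.

\medskip\noindent The contents of the sections are as follows.

\medskip\noindent{\it Section \ref{models}: Bratteli--Vershik models of self-induced subshifts.} We build a stationary diagram from a contracting map that conjugates two induced systems.

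\medskip\noindent{\it Section \ref{runs}: Periodic runs in substitutional systems.} We describe how a substitution acts on runs and formulate the two conditions.

\medskip\noindent{\it Section \ref{rigidity}: Rigidity of growth rates.} We prove that two substitutions with conjugate systems lengthen linked runs at proportional rates.

\medskip\noindent{\it Section \ref{versus}: Stationary Bratteli--Vershik systems vs.\ arbitrary substitutions.} Both directions of the correspondence are proved here.

\medskip\noindent{\it Section \ref{examples}: Corollaries and examples.} We specialize the criterion to aperiodic, growing and transitive systems, and show that both conditions and the separate multipliers are needed.

\section{Bratteli--Vershik models of self-induced subshifts}\label{models}

We follow the definitions of \cite{BKM}. Path spaces may have isolated points.

\numbered{Definition} (1) A {\it Bratteli diagram} $B$ has finite vertex sets $\mathcal V_0=\{v_0\},\mathcal V_1,\ldots$ and finite sets $E_n$ of edges from $\mathcal V_{n-1}$ to $\mathcal V_n$. Every vertex has an outgoing edge, and every vertex except $v_0$ has an incoming one. The diagram is {\it ordered} if the incoming edges at each vertex are linearly ordered. The space of infinite paths from $v_0$ is $X_B$. The sets $X_{\max}$ and $X_{\min}$ consist of the paths all of whose edges are maximal, respectively minimal.

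(2) A {\it Vershik map} is a homeomorphism $\varphi$ of $X_B$ which maps $X_{\max}$ onto $X_{\min}$ and sends every other path to its successor. The successor is obtained by replacing the first non-maximal edge with the next one, and the edges before it with a minimal path.

(3) The ordered diagram is {\it stationary} if $\mathcal V_n=\mathcal V$ for $n\ge1$ and there is a substitution $\theta$ on $\mathcal V$ such that, for $n\geq2$, the sources of the edges into $a\in\mathcal V_n$ spell $\theta(a)$. The number $h(a)$ of edges from $v_0$ to $a\in\mathcal V_1$ is arbitrary. A system has a {\it stationary model} if it is conjugate to a Vershik map of such a diagram.\medskip

A clopen set $U$ that meets every minimal component has bounded return times. We write $T_U$ for its first return map.

A nested sequence of Kakutani--Rokhlin partitions that separates points defines an ordered diagram \cite{HPS,BKM}. The vertices are the towers, and the edges record the order in which a tower passes through those of the preceding partition. Finite paths correspond to atoms, so the space is identified with $X_B$. The transformation becomes a Vershik map, and $X_{\min}$ is the intersection of the bases. Aperiodicity plays no role here.

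The next statement abstracts the return word construction of \cite{DHS} and \cite[Section 7]{BKM}. For self-induced minimal systems see \cite{DOP}.

\begin{proposition}\label{induce}
Let $X$ be a subshift with finitely many minimal components $M$. Choose $z_M\in M$ and put
$$C_N(M)=\{x\in X: x[-N,N]=z_M[-N,N]\},\qquad U_N=\bigcup_M C_N(M).$$
Suppose that the sets $C_{N_0}(M)$ are disjoint, and let $U=U_{N_0}$. Suppose that $F:U\to U$ is a continuous injection with open image such that

(i) $F(C_N(M))\subset C_{N+1}(M)$ for all $M$ and all $N\ge N_0$;

(ii) $F\circ T_U=T_{F(U)}\circ F$.

\noindent Then $X$ has a stationary model whose minimal paths are exactly the points $z_M$.
\end{proposition}

\pf (1) For $x\in U$ let $w(x)$ be the word read from $F(x)$ up to its first return to $F(U)$. This function is locally constant, so it depends only on $x[-R,R]$ for some $R$. Fix $N\ge\max(N_0,R)$ and put $U'=U_N$.

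For a triple $r=(M,w,M')$, let $[r]$ be the set of $x\in C_N(M)$ which first return to $U'$ at time $|w|$, land in $C_N(M')$, and satisfy $x[0,|w|)=w$. We keep only the finitely many triples with $[r]\ne\emptyset$. For $x\in[r]$ the triple determines $x[-N,|w|+N]$.

(2) Consequently $r$ determines the times $i\in[0,|w|)$ at which $T^ix\in U$, and the corresponding words $w(T^ix)$. By (ii), the concatenation of these words is read from $F(x)$ up to its first return to $F(U')$. By (i), this stretch starts in $C_N(M)$ and ends in $C_N(M')$, so its surroundings of radius $N$ are determined as well. Hence the sets $[r_1],\ldots,[r_k]$ which $F(x)$ meets before returning to $F(U')$ depend only on $r$. Put $\theta(r)=r_1\cdots r_k$.

(3) The map $F^n$ conjugates $T_{U'}$ to $T_{F^n(U')}$. Thus the towers over the clopen sets $F^n([r])$ form a Kakutani--Rokhlin partition. The tower over $F^{n+1}([r])$ passes through the towers over $F^n([r_1]),\ldots,F^n([r_k])$, in this order. By induction, a fixed word is read along each tower. Together with (i), this shows that two points of the same atom agree on $[-N-n,N+n]$. So the partitions separate points, their bases decrease to $\{z_M\}$, and their diagram is stationary with substitution $\theta$. \ep

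\section{Periodic runs in substitutional systems}\label{runs}

Let $\sigma$ be any substitution and $X=X_\sigma$. We use three known facts.

\begin{theorem}\label{known}
(1) {\rm\cite{BKM}} We have $\sigma(X)\subset X$, and every $x\in X$ has a representation $x=T^i\sigma(y)$ with $y\in X$ and $0\le i<|\sigma(y_0)|$.

(2) {\rm\cite{BSTY}} If $x$ is not periodic, this representation is unique.

(3) {\rm\cite{BSTY,BPR}} The system $X$ has only finitely many subshifts.
\end{theorem}

The map $Y\mapsto\{x\in X:\sigma(x)\in Y\}$ is injective on subshifts by (1), so by (3) some power of it is the identity. Hence, for all sufficiently divisible $k$, the power $\zeta=\sigma^k$ has the following properties.

\medskip
(G1) For every subshift $Y\subset X$ and every $x\in X$, we have $\zeta(x)\in Y$ if and only if $x\in Y$.

(G2) We have $\zeta^2(b)=\zeta(b)$ for short letters $b$, and $|\zeta(c)|\ge2$ for growing letters $c$. The maps which send a growing letter $c$ to the first, and to the last, growing letter of $\zeta(c)$ are idempotent.
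\medskip

We always let $\zeta$ act on the original space $X$. A periodic orbit is {\it short} if all its letters are short, and {\it growing} otherwise. A point $x$ is {\it recurrent} if it belongs to one of its limit sets $\omega^+(x)$, $\omega^-(x)$.

\numbered{Remark}\label{basic} (1) By (G1), the points $x$ and $\zeta(x)$ have the same orbit closure. By Theorem \ref{known}, $\zeta$ permutes the non-periodic orbits with a given closure.

(2) A non-recurrent orbit is the only dense orbit in its closure. So there are finitely many non-recurrent orbits, and $\zeta$ preserves each of them.

(3) A letter of a short periodic orbit occurs in $\zeta(b)$ for some short $b$, so it is fixed by $\zeta$. Therefore only the points of growing periodic orbits can have more than one $\zeta^n$-representation.

\numbered{Definition} Let $q$ be a common multiple of all periods in $X$, and let $P$ be a periodic orbit. A {\it $P$-run} of $x$ is a maximal interval, finite or infinite and of length at least $q$, on which $x$ coincides with a point of $P$. Two distinct runs share fewer than $q$ positions. An {\it entrance} of $P$ is a point $\alpha\in X$ for which $[0,\infty)$ is a $P$-run. An {\it exit} is a point $\beta\in X$ for which $(-\infty,0)$ is a $P$-run. The {\it ends} of $P$ form the disjoint union of its entrances and exits.\medskip

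The description of blocks of short letters in the next proof is classical; see \cite{ER,BPR}.

\begin{lemma}\label{finite}
(1) A half of a point of $X$ with finitely many growing letters is eventually periodic.

(2) A short periodic orbit has finitely many ends.

(3) Every infinite minimal component contains a point fixed by $\zeta$.
\end{lemma}

\pf A {\it gap} is a maximal, possibly empty, block of short letters. For a growing letter $c$, let $p(c)$ and $s(c)$ be the initial and final gaps of $\zeta(c)$. A gap $g$ between $c$ and $d$ gives rise to the gap $s(c)\zeta(g)p(d)$ of the image; if a neighbour is missing, the corresponding word is empty. All other gaps of the image lie inside the words $\zeta(c)$.

Every word of $L(X)$ is a factor of some $\zeta^n(w)$, where $w$ is one of the words $\sigma^i(a)$, $0\le i<k$. By (G2), with finitely many exceptions the gaps of these words have the form
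\begin{equation}\label{gap}
s(c)\,\zeta(s(c))^j\;v\;\zeta(p(d))^j\,p(d),\qquad j\ge0.
\end{equation}
Here $c,d$ are the adjacent growing letters and $v$ ranges over a finite set.

(1) By (\ref{gap}) there is $Q$ such that the number of indices $i$ with $g_i\ne g_{i+Q}$ is bounded uniformly over all gaps $g$. The same bound holds for a one-sided sequence of short letters occurring in $X$.

(2) We count the orbits of entrances $\alpha$; exits are symmetric. If $\alpha$ has finitely many growing letters, it is non-recurrent by (1), and there are finitely many such orbits. So assume that it has infinitely many, and let $c$ be the last one.

Choose $\alpha_0=\alpha,\alpha_1,\ldots$ with $\alpha_n$ a shift of $\zeta(\alpha_{n+1})$. By (G1), each $\alpha_n$ ends with an infinite $P$-run. By idempotence, its last growing letter is $c$. Write $\zeta(c)=u\,c\,s(c)$.

If $s(c)$ is non-empty, the part of $\alpha$ after $c$ is $s(c)\zeta(s(c))^\infty$. Otherwise, by (\ref{gap}), it is one of the finitely many sequences $v\,\zeta(p(d))^\infty$.

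If $u$ is non-empty, the part before $c$ is $\cdots\zeta^2(u)\zeta(u)u$. Suppose that $u$ is empty. Then the second last growing letter $c'$ is also the same in all $\alpha_n$. The gaps between $c'$ and $c$ satisfy $g_n=s(c')\zeta(g_{n+1})$, which forces $s(c')$ to be empty. As $p(c)$ is empty too, (\ref{gap}) leaves finitely many possibilities for $g_0$. Finally, $\zeta(c')=u'c'$ with $u'$ non-empty, and this determines the part before $c'$.

(3) By (1) an infinite minimal component $M$ contains a growing letter, so its gaps are bounded. Apply $\zeta$ twice to a gap of $M$ and its two neighbours. Boundedness and (G2) give a word $cgd\in L(M)$ such that $\zeta(c)$ ends with $c$, $\zeta(g)=g$, and $\zeta(d)$ begins with $d$. Take $\lim_n\zeta^n(c)\,.\,g\,\zeta^n(d)$. \ep

Suppose that $P$ has finitely many ends. Then $\zeta$ permutes their orbits, and after passing to a power it preserves each of them. We call $\zeta$ a {\it good power} if it satisfies (G1) and (G2) and preserves the orbits of all ends of short periodic orbits. From now on $\zeta$ is good.

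The {\it rates} of ends with preserved orbits are defined by
$$\zeta(\alpha)=T^{e(\alpha)}\alpha\quad\mbox{for an entrance},\qquad \zeta(\beta)=T^{-e(\beta)}\beta\quad\mbox{for an exit}.$$
They are non-negative, because $\zeta$ maps a block of $P$ to a block of $P$.

Fix disjoint cylinder neighbourhoods of the entrances, and likewise of the exits. If a run $[i,j)$ of $x$ is long, then by compactness $T^ix$ is close to an entrance $\alpha$ and $T^jx$ is close to an exit $\beta$. We say that the run has {\it type} $\e=(\alpha,\beta)$, and put $e(\e)=e(\alpha)+e(\beta)$. A one-sided infinite run has a type at its only endpoint. A type is {\it unbounded} if $X$ contains arbitrarily long finite runs of that type.

\begin{lemma}\label{descend}
Let $P$ have finitely many ends, all with orbits preserved by $\zeta$.

(1) The image of a sufficiently long $P$-run of $x$ lies in a $P$-run of $\zeta(x)$ of the same type, called its descendant. Distinct long runs have distinct descendants, in the same order.

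(2) If such a run has type $\e$ and finite length $\ell$, its descendant has length $\ell+e(\e)$ when $P$ is short. When $P$ is growing, this length is $m\ell+c(\e)$ for some constants $m\ge2$ and $c(\e)$.

(3) Every sufficiently long $P$-run of $\zeta(x)$ is the descendant of a run of $x$.
\end{lemma}

\pf Let $[i',j')$ be the image of a long run $[i,j)$ of type $(\alpha,\beta)$. By continuity of $\zeta$ at $\alpha$ and $\beta$, the interval $[i'-e(\alpha),j'+e(\beta))$ is a run of $\zeta(x)$ of the same type. Infinite runs are treated in the same way, and (1) follows.

If $P$ is short, then $j'-i'=j-i$. If $P$ is growing, the image of one period consists of $m\ge2$ periods, and the type fixes the phase at both endpoints. This gives (2).

By (G1) and compactness, the middle of a long $P$-run of $\zeta(x)$ is the image of a long $P$-block of $x$. This gives (3). \ep

Suppose that $x$ is not periodic and that $\zeta$ preserves its orbit, say $\zeta(x)=T^dx$. Define $S_x:\Z\to\Z$ by $S_x(0)=d$ and $S_x(i+1)=S_x(i)+|\zeta(x_i)|$. Thus $x[S_x(i),S_x(i+1))=\zeta(x_i)$.

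The function $S_x(i)-i$ is non-decreasing. It tends to $+\infty$ if the positive half of $x$ has infinitely many growing letters. Otherwise, by Lemma \ref{finite}(1), it is eventually equal to the rate of an entrance. The negative half is symmetric, so
\begin{equation}\label{center}
S_x(i)\ge i\quad\mbox{and}\quad S_x(-i)\le -i\qquad\mbox{for all large } i.
\end{equation}

\numbered{Definition} A {\it track} is one of the following:

(i) an infinite subshift which is the orbit closure of a recurrent point;

(ii) the positive or the negative half of a non-recurrent orbit, provided that this half is not eventually periodic. Finite initial parts are disregarded.

\noindent The {\it limit set} of a track is the subshift itself in case (i), and the corresponding set $\omega^\pm(x)$ in case (ii). A track $t$ {\it carries} a track $t'$ if $t'$ lies in the limit set of $t$. It {\it carries} a type $\e$ if it contains arbitrarily long finite runs of type $\e$.

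The tracks, together with the unbounded types of short periodic orbits, form a finite set. The relation ``carries'' generates an equivalence relation on it, whose equivalence classes we call {\it classes}.\medskip

Since $X$ is a finite union of orbit closures, every unbounded type is carried by some track.

\numbered{Definition}\label{adjustable} The substitution $\sigma$ is {\it adjustable} if the following two conditions hold.

(A1) The finite runs of growing periodic orbits have bounded length.

(A2) There are positive numbers $f(\gamma)$, one for each end $\gamma$ of a short periodic orbit, and $\kappa(K)$, one for each class $K$, such that
\begin{equation}\label{system}
f(\alpha)+f(\beta)=\kappa(K)\bigl(e(\alpha)+e(\beta)\bigr)\qquad\mbox{for every type }(\alpha,\beta)\in K.
\end{equation}

\numbered{Remark}\label{growends} (1) Replacing $\zeta$ by $\zeta^n$ multiplies the rates in (\ref{system}) by $n$. So (A2) does not depend on the good power.

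(2) Under (A1), an end of a growing periodic orbit is non-recurrent, since recurrence would produce arbitrarily long finite runs. Hence there are finitely many such ends, and $\zeta$ preserves their orbits. They are isolated points: a point close to such an entrance has an infinite run starting at $0$, so it is an entrance too, and similarly for exits.

\section{Rigidity of growth rates}\label{rigidity}

Let $\Psi:X_\sigma\to X_\tau$ be a conjugacy. Both $\Psi$ and $\Psi^{-1}$ are block codes of some radius $r$. We apply them also to words, which they shorten by $2r$. Long runs correspond under $\Psi$, and their endpoints move by at most $r$. So $\Psi$ identifies the tracks, the orbits of ends, and the types. If both substitutions satisfy (A1), then all unbounded types belong to short orbits, and $\Psi$ identifies the classes as well.

\begin{theorem}\label{rigid}
Suppose that $\sigma$ and $\tau$ satisfy (A1) and have conjugate systems. Let $e$ and $e'$ be the rates for good powers of $\sigma$ and $\tau$. Then $e(\e)$ and $e'(\e)$ are positive for every unbounded type $\e$, and $e'(\e)/e(\e)$ depends only on the class of $\e$.
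\end{theorem}

We first attach a sequence of words to each track $t$ of $X=X_\sigma$.

{\it Tracks of kind (i).} Call a letter $a\in L(t)$ {\it full} if every word of $L(t)$ is a factor of some $\zeta^n(a)$. We claim that full letters exist.

By symmetry assume that $t=\omega^+(y)$ with $y\in t$. The positive half of $y$ has infinitely many growing letters by Lemma \ref{finite}(1). For each $n$, the point $y$ is uniquely cut into words $\zeta^n(b)$ with $b\in L(t)$, and the set of cuts decreases with $n$. A word between two cuts that persist for all $n$ is a $\zeta^n$-image for all $n$, so it has no growing letter. Therefore no cut persists beyond some position. Every word of $L(t)$ occurs beyond that position, and hence inside some $\zeta^n(b)$. Any finitely many words of $L(t)$ are factors of a single one, so some letter $b$ is full.

If $a$ is full and $w\in L(t)$, then
\begin{equation}\label{full}
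w\prec\zeta^n(a)\qquad\mbox{for all large }n.
\end{equation}
Indeed, choose $d\ge1$ with $a\prec\zeta^d(a)$, and words $w_i\in L(t)$ with $w\prec\zeta^i(w_i)$ for $0\le i<d$. Some $\zeta^{n_0}(a)$ contains all the $w_i$. Then $w\prec\zeta^{n_0+i+jd}(a)$ for all $0\le i<d$ and $j\ge0$.

Fix a full letter $a$, and put $w_t=a$ and $W_n(t)=\zeta^n(a)$.

{\it Tracks of kind (ii).} We treat the positive half of $x$; negative halves are symmetric. Choose $a_0$ with $S_x(a_0)>a_0$ and put $a_n=S_x^n(a_0)$. Then $a_{n+1}-a_n\to\infty$. By (\ref{center}), every sufficiently negative $l<a_0$ satisfies $S_x(l)\le l$. Fix such an $l$, and put $w_t=x[l,a_0)$ and $W_n(t)=x[l,a_n)$.

\medskip Write $W^{[d]}$ for the word $W$ with $d$ letters removed from each end. Fix a margin large enough to read the type of a long run at its endpoints. Let $\ell_\e(W)$ be the largest length of a finite run of type $\e$ which $W$ contains together with this margin on both sides, or $0$ if there is none.

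\begin{lemma}\label{scale}
Suppose that $\sigma$ satisfies (A1). The words $W_n=W_n(t)$ have the following properties.

(a) $W_n\prec\zeta^n(w_t)$.

(b) Let $w$ occur in $t$, in case (ii) to the right of $a_0$. Then, for every sufficiently large $C$, we have $\zeta^n(w)\prec W_{n+C}$ for all $n$.

(c) Fix $d\ge0$, $\delta>0$ and $w\in L(X)$. If $W_j^{[d]}\prec\zeta^n(w)$, then $j\le(1+\delta)n+O(1)$.

(d) If $t$ carries $\e$, then $e(\e)>0$, and $\ell_\e(W_n^{[d]})=e(\e)n+O(1)$ for each fixed $d$.
\end{lemma}

\pf Statements (a) and (b) follow from (\ref{full}) in case (i), and from the monotonicity of $S_x$ in case (ii).

(c) Put $D_j=W_j$ in case (i), and $D_j=x[a_{\lfloor j/2\rfloor},a_j)$ in case (ii). In case (i), choose $C$ so that $\zeta^C(a)$ contains $a$ three times. In case (ii), put $C=1$. Then $D_{j-C}\prec W_j^{[d]}$ for large $j$. Moreover, for any $k\ge4$ and any $R$, the following holds for all large $j$:

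\smallskip
$(*)$ The word $D_{j-k-C}$ has an occurrence in a point of $X$ whose $\zeta^k$-image, extended by $R$ letters on both sides, is a factor of $D_j$.
\smallskip

\noindent In case (i), use the middle one of the three letters $a$. In case (ii), use $x$ itself and the fact that $a_{n+1}-a_n\to\infty$.

By (A1) and Remark \ref{growends}(2), there is $L$ such that for large $j$ the word $D_j$ contains no block of a growing periodic orbit longer than $L$. By Remark \ref{basic}(3) and compactness, for each $k$ there is $R$ with the following property. If $u\in X$ and $u[-R,R]$ contains no such block, then this word determines $i$ and $y_0$ in the representation $u=T^i\zeta^k(y)$.

Combining this with $(*)$, we find $j_0$ such that
$$D_j\prec\zeta^k(v),\quad v\in L(X),\quad j\ge j_0\qquad\Longrightarrow\qquad D_{j-k-C}\prec v.$$
Suppose that $D_j\prec\zeta^n(w)$, and apply this implication $\lfloor n/k\rfloor$ times. Either the index falls below $j_0$, or we obtain a word $D_i$ inside one of the finitely many words $w,\zeta(w),\ldots,\zeta^{k-1}(w)$. Since $|D_i|\to\infty$, in both cases $j\le(k+C)n/k+O(1)$. Now take $k>C/\delta$.

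(d) Let $y\in X$ contain $w_t$, and consider a run of type $\e$ in $\zeta^n(y)$ lying inside the image of $w_t$. If it is long, Lemma \ref{descend} shows that it descends from a run inside $\zeta^{n-1}(w_t)$ which is shorter by $e(\e)$. Repeating this and using (a), we get $\ell_\e(W_n)\le e(\e)n+O(1)$. By (b) these numbers are unbounded, so $e(\e)>0$.

For the lower bound, take a word $w$ as in (b) containing three very long runs of type $\e$. The $n$-th descendant of the middle run overlaps the images of the outer runs in fewer than $q$ positions. So it lies inside $\zeta^n(w)$, far from both ends. Its length is at least $e(\e)n$, and (b) finishes the proof. \ep

\noindent{\bf Proof of Theorem \ref{rigid}.} Positivity follows from Lemma \ref{scale}(d). Let $\eta$ be the good power of $\tau$. Let $W'_m(t)$ be the words constructed from $\eta$ for the track $\Psi(t)$, and put $V_m(t)=\Psi^{-1}(W'_m(t))$. In case (ii), choose the left endpoints so that $W_n(t)$ and $V_m(t)$ start at the same position of $x$.

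(1) We claim that for every sufficiently large $C$, and all large $n,m$,
\begin{equation}\label{compare}
W_n(t)\prec V_{m+C}(t)\qquad\mbox{or}\qquad V_m(t)\prec W_{n+C}(t).
\end{equation}
In case (ii) all these words are prefixes of one sequence, and the claim is clear.

In case (i), let $W'_m=\eta^m(b)$. Choose $C_1$ such that $b\prec\eta^{C_1}(b')$ for every full letter $b'$ of $\Psi(t)$. For large $C$, the word $W_{n+C}$ contains five disjoint copies of $W_n$. Take an occurrence of $W_{n+C}$ in a point $y\in t$. In the first, third and fifth copies, mark a position, at distance at least $r$ from the ends of the copy, at which $\Psi(y)$ has a full letter. This is possible for large $n$ by (\ref{full}).

Cut $\Psi(y)$ into tiles $\eta^{m+C_1}(b')$ with $b'\in L(\Psi(t))$. A tile containing a mark comes from a full letter $b'$. By (\ref{full}), for large $C$ such a tile contains $W'_m$ and is a factor of $W'_{m+C}$.

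If two consecutive marks lie in the same tile, that tile covers the copy of $W_n$ between them, with margins $r$. Then $W_n\prec V_{m+C}$. Otherwise the tile of the middle mark lies between the outer marks, and $V_m\prec W_{n+C}$. This proves (\ref{compare}).

(2) Define
$$\mu_t(n)=\min\{m: W_n(t)\prec V_m(t)\},\qquad \chi(t)=\liminf_{n\to\infty}\frac{\mu_t(n)}{n}.$$
The numbers $\mu_t(n)$ are finite and tend to infinity. We show that $\chi(t)=\chi(t')$ whenever $t$ carries $t'$.

By Lemma \ref{scale}(a),(b), for large $C$ we have
$$W_n(t')\prec W_{n+C}(t),\qquad V_m(t')\prec V_{m+C}(t).$$
By Lemma \ref{scale}(a),(c), each of the relations $W_j(t')\prec W_n(t)$ and $V_j(t')\prec V_n(t)$ implies $j\le n+o(n)$. For the second relation, apply $\Psi$ and take $d=2r$. Fix $0<\delta<1$ and let $n$ be large.

Let $m=\mu_t(n)$ and $m'=\lceil(1+\delta)m\rceil$. The relation $V_{m'}(t')\prec W_{n-C}(t')$ is impossible, because $W_{n-C}(t')\prec W_n(t)\prec V_m(t)$. By (\ref{compare}), $W_{n-2C}(t')\prec V_{m'+C}(t')$. Hence $\chi(t')\le(1+\delta)\chi(t)$.

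Now let $m=\mu_{t'}(n)$ and $n'=\lfloor(1-\delta)n\rfloor$. The relation $V_{m+C}(t)\prec W_{n'+C}(t)$ is impossible, because $W_n(t')\prec V_m(t')\prec V_{m+C}(t)$. By (\ref{compare}), $W_{n'}(t)\prec V_{m+2C}(t)$. Hence $(1-\delta)\chi(t)\le\chi(t')$. Letting $\delta\to0$ gives the equality.

(3) Suppose that $t$ carries a type $\e$. Lemma \ref{scale}(d) is insensitive to trimming and to the size of the margin. So it gives
$$\ell_\e(W_n(t))=e(\e)n+O(1),\qquad \ell_\e(V_m(t))=e'(\e)m+O(1).$$
Thus $W_n(t)\prec V_m(t)$ implies $e(\e)n\le e'(\e)m+O(1)$. Conversely, if $e'(\e)m-e(\e)n$ exceeds a suitable constant, the second alternative in (\ref{compare}) fails, and the first one holds. Hence $\chi(t)=e(\e)/e'(\e)$. Together with (2), this proves the theorem. \ep

\section{Stationary Bratteli--Vershik systems vs.\ arbitrary substitutions}\label{versus}

\subsection{From diagrams to substitutions}

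For aperiodic systems on perfect spaces, the equivalence below is proved in \cite{BKM}. Expansiveness in the general case is contained in \cite{S1}, although we do not use it. The map $F$ and the splitting of the first level come from \cite{DHS,BKM}.

\begin{theorem}\label{converse}
A stationary Bratteli--Vershik system $(X_B,\varphi)$ is conjugate to a substitutional system $X_\tau$ if and only if none of its minimal components is an odometer. In that case $\tau$ can be chosen so that all periodic orbits are short and all ends have positive rates.
\end{theorem}

\pf An odometer is not expansive, so the condition is necessary. Assume that it holds.

(1) The vertices of a minimal path satisfy $a_n=\theta(a_{n+1})_0$. So they form a periodic sequence, and there are finitely many minimal paths. The same holds for maximal paths. Extend $h$ additively to words. Telescoping to the levels $0,n_0,n_0+k,n_0+2k,\ldots$, we may assume that

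\smallskip
-- every minimal or maximal path uses the same vertex at all positive levels;

-- $h(\theta(a))\ge h(a)$ for every $a$.
\smallskip

\noindent Indeed, first choose $n_0$ so that $\theta^{n_0-1}(b)$ is periodic under $\theta$ for all short $b$. Then take $k$ large and sufficiently divisible.

(2) Let $\pi:X_B\to E_1^{\Z}$ code an orbit by the first edges of its paths, and put $Z=\pi(X_B)$. Let $\iota(a)$ be the word of edges from $v_0$ to $a$, in increasing order. Cut $\iota(\theta(a))$ into $h(a)$ non-empty pieces. This defines a substitution $\tau$ on $E_1$ with $\tau\circ\iota=\iota\circ\theta$.

Let $U$ be the set of paths whose first edge is minimal. Define $F:U\to U$ by moving the edges after the first one down one level, and starting the path with two minimal edges. Then $F^n(U)$ is the base of the partition at level $n+1$.

The map $F$ fixes every minimal path and satisfies $F\circ\varphi_U=\varphi_{F(U)}\circ F$. If some edge after the first is not maximal, this identity follows from the successor rule. Otherwise both sides equal the same minimal path, by (1). Consequently $\pi\circ F=\tau\circ\pi$ on $U$.

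(3) We enlarge the alphabet so that $Z$ becomes $X_\tau$. There are three kinds of orbits of $\varphi$.

If an orbit has no minimal path, each finite piece of it lies in one tower. So each factor of its coding occurs in some $\tau^n(\iota(a))$.

If an infinite orbit has minimal paths, let $y$ and $y'=\varphi^dy$ be the first and the last of them. Let $a$ and $a'$ be the vertices used by $\varphi^{-1}y$ and $y'$. Put $w=\iota(a)\,\pi(y)[0,d)\,\iota(a')\in L(Z)$. Since $F$ fixes $y$ and $y'$, the words $\tau^n(w)$ exhaust the coding of the orbit.

A periodic orbit contains a minimal path $y$. Since $F(y)=y$, the word $u$ read along one period from $y$ satisfies $\tau(u)=u$.

For each of the finitely many words $\iota(a)$ and $w$, add a new letter whose image is that word. For each $u$, add a new letter $c_u$ with $\tau(c_u)=c_uu$. New letters have no left extension, so they do not occur in $X_\tau$. The words over $E_1$ generated by the enlarged substitution are exactly those of $L(Z)$. Hence $X_\tau=Z$.

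(4) Let $\tau^n$ be a good power. Every path can be written as $x=\varphi^jF^n(x')$, where $x'\in U$ passes through some $a\in\mathcal V_1$ and $0\le j<|\tau^n(\iota(a))|$. The pair $(a,j)$ encodes the first $n+1$ edges of $x$, and $\pi(x)=T^j\tau^n(\pi(x'))$.

Suppose that $\pi(x)$ lies in a growing periodic orbit $Q$. By (G1), $\pi(x')\in Q$. So the sequence of towers of level $n+1$ visited by $x$ is periodic. The coding of $x$ by the first $n+1$ edges is therefore periodic, with least period at least $|\tau^n(c)|$ for a growing letter $c$ of $Q$. Letting $n\to\infty$, we see that the orbit closure of $x$ is an odometer, a contradiction.

Thus all periodic orbits of $Z$ are short. By Remark \ref{basic}(3), the point $\pi(x)$ determines $(a,j)$ for arbitrarily large $n$. So $\pi$ is a conjugacy.

(5) Suppose that an entrance $\alpha$ has rate $0$ for a good power $\tau^n$. Then $\tau^n$ fixes all the points $T^i\alpha$, $i\ge0$. Infinitely many of them lie in $\pi(U)$ and give fixed points of $F^n$. These are minimal paths, contrary to (1). Exits are symmetric. \ep

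\subsection{From substitutions to diagrams}

We can now prove the main result.

\begin{theorem}\label{main}
For an arbitrary substitution $\sigma$ the following are equivalent.

(1) The system $(X_\sigma,T)$ has a stationary model.

(2) It has a stationary model with exactly one minimal and one maximal path in each minimal component, and no other minimal or maximal paths.

(3) The substitution $\sigma$ is adjustable.
\end{theorem}

In any model, a minimal component meets the base of every partition and so contains a minimal path. Hence the count in (2) is optimal.

\medskip\pf The implication (2)$\Rightarrow$(1) is trivial.

\medskip {\it (I) Proof of (1)$\Rightarrow$(3).} By Theorem \ref{converse}, $X_\sigma$ is conjugate to some $X_\tau$ whose periodic orbits are short and whose rates $e'$ are positive.

Suppose that a periodic orbit $Q$, growing for $\sigma$, has arbitrarily long finite runs. It has finitely many ends, by Lemma \ref{finite}(2) applied to $\tau$. So it has an unbounded type $\e$, and we may assume that $\zeta$ preserves the orbits of its ends.

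By Lemma \ref{descend} for $\tau$, the lengths of runs of type $\e$ in $X_\tau$ include an infinite arithmetic progression. So in $X_\sigma$ at least $cL$ such lengths lie below $L$, for some $c>0$ and all large $L$. By Lemma \ref{descend} for $\sigma$, these lengths lie in finitely many forward orbits of the map $\ell\mapsto m\ell+c(\e)$, where $m\ge2$. So only $O(\log L)$ of them lie below $L$. This contradiction proves (A1).

Theorem \ref{rigid} now gives (A2), with $f=e'$.

\medskip {\it (II) Proof of (3)$\Rightarrow$(2).} We construct a map $F$ as in Proposition \ref{induce}. The minimal paths will then be the points $z_M$, and the maximal paths the points $T^{-1}z_M$.

(1) {\it Choices.} The system (\ref{system}) is homogeneous with integer coefficients. So it has a solution in positive integers in which every $f(\gamma)$ is a multiple of $q$. Put $f=q$ on the ends of growing periodic orbits. For a track or a type, write $\kappa(\cdot)$ for the value of $\kappa$ on its class.

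An infinite minimal component $M$ is a track. Let $z_M\in M$ be a fixed point of $\zeta$, given by Lemma \ref{finite}(3). In each periodic orbit $P$ choose any point $z_P$. By (\ref{center}), in each non-recurrent orbit we can choose a {\it base point} $x$ with $S_x(i)\le i$ for $i\le0$ and $S_x(i)\ge i$ for $i>0$.

Put $U=U_N$, and call a position $i$ {\it deep} in a run if the run contains $[i-N,i+N]$. We take $N>q$ so large that the following conditions hold.

\smallskip
(a) Lemma \ref{descend} applies to all runs longer than $N$. Each finite run longer than $N$ belongs to a short periodic orbit and has an unbounded type. For infinite $M$, the point $z_M$ has growing letters in $[-N,-1]$ and in $[0,N]$.

(b) The sets $C_N(M)$ are disjoint, and $C_N(M)$ misses every subshift not containing $M$.

(c) If a recurrent point has a finite run longer than $N$, then its orbit closure carries the type of that run.

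(d) Let $x$ be a base point. Then $x\notin U$, and $0$ is not deep in a run of $x$. If $T^ix\in C_N(M)$ with $i>0$ and $M$ infinite, then the positive half of $x$ carries $M$. If a finite run of $x$ has a deep position $i>0$, then the positive half carries its type. The same holds for $i<0$ and the negative half.
\smallskip

\noindent Each condition involves finitely many subshifts, orbits and types, and holds for all large $N$. For (d), note that if the positive half enters $C_N(M)$ for arbitrarily large $N$, then $z_M\in\omega^+(x)$.

(2) {\it The map.} For $x\in C_N(M)$ with $M$ infinite, put $F(x)=\zeta^{\kappa(M)}(x)$. For $x\in C_N(P)$ with $P$ periodic, consider the run in which $0$ is deep.

\smallskip
-- If it is a finite run $[-i,j)$ of type $\e=(\alpha,\beta)$, let $F(x)$ be the shift of $\zeta^{\kappa(\e)}(x)$ in which the $\kappa(\e)$-th descendant of this run is
$$[-i-f(\alpha),\;j+f(\beta)).$$
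This interval has the correct length by (\ref{system}).

-- If $x=T^i\alpha$ for an entrance $\alpha$, and the run is $[-i,\infty)$, put $F(x)=T^{f(\alpha)}x$.

-- If $x=T^{-j}\beta$ for an exit $\beta$, and the run is $(-\infty,j)$, put $F(x)=T^{-f(\beta)}x$.

-- If $x=z_P$, put $F(x)=x$.
\smallskip

\noindent In each case the run keeps its type, and each of its endpoints moves outwards by a positive multiple of $q$. So $F(C_{N'}(P))\subset C_{N'+1}(P)$ for all $N'\ge N$. The same inclusion holds for infinite $M$, by (a) and (G2). This is condition (i) of Proposition \ref{induce}.

(3) {\it Continuity.} The map is clearly continuous on $C_N(M)$ for infinite $M$, and at points where the run is finite. Continuity at $z_P$ follows from condition (i).

Let $x_k\to T^i\alpha\in C_N(P)$. For large $k$ the run of $x_k$ starts at $-i$ and has left type $\alpha$, and its length tends to infinity. The run of $F(x_k)$ starts at $-i-f(\alpha)$, has the same left type, and is at least as long. By compactness, $F(x_k)\to T^{i+f(\alpha)}\alpha$. Exits are symmetric.

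(4) {\it The image is open.} Let $M$ be infinite, $n=\kappa(M)$ and $x\in C_N(M)$. By (b), $x$ is not periodic. Suppose that points $y_k$, with representations $y_k=T^{i_k}\zeta^n(x_k)$, converge to $\zeta^n(x)$. Uniqueness and compactness give $i_k=0$ for large $k$, and $x_k\to x$. So $F(C_N(M))$ is open.

The set $F(C_N(P))$ consists of those $y\in C_N(P)$ whose run satisfies two conditions. If it has a left endpoint, of type $\alpha$, then it contains $-N-f(\alpha)$. If it has a right endpoint, of type $\beta$, then it contains $N+f(\beta)$. For infinite runs this description is immediate. A finite run satisfying the two conditions has length at least $2N+1+\kappa(\e)e(\e)$. So Lemma \ref{descend}(3), applied $\kappa(\e)$ times, gives a preimage of $y$. Both conditions are open in $y$.

(5) {\it Order along orbits.} Let $O$ be a non-periodic orbit, and call the points of $O\cap U$ {\it visits}. We show that $F$ maps the visits, preserving their order, into a single orbit $\Phi(O)$.

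Suppose first that $O$ is recurrent, with closure $Y$. By (b) and (c), all the exponents used along $O$ equal $\kappa=\kappa(Y)$. Put $\Phi(O)=\zeta^\kappa(O)$. If $O$ has an infinite run, then $\Phi(O)=O$. So in every case $F$ maps the visits into $\Phi(O)$.

Compare $F$ with the increasing map of positions induced by $\zeta^\kappa$. On visits to $C_N(M)$ with $M$ infinite, the two maps coincide. By (b), neither such a visit nor its image is deep in any run. On the visits that are deep in a given run, $F$ is a translation, and both maps take values among the deep positions of the descendant. The deep parts of distinct runs are disjoint intervals, and descendants keep their order. Hence $F$ preserves the order of visits.

Now let $O$ be non-recurrent, with base point $x$, and put $\Phi(O)=O$. By (d), the exponents used at positive positions of $x$ are all equal. If the positive half is not a track, no exponent is used there, and $F$ is a translation to the right. In either case the preceding argument shows that $F$ preserves the order of the positive visits. It sends them to positive visits, because $S_x$ preserves the positive integers and $0$ is not deep in a run. The negative visits are symmetric. So $F$ preserves the order on all of $O\cap U$.

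Finally, a periodic orbit $P$ has the single visit $z_P$, and we put $\Phi(P)=P$. By Remark \ref{basic}(1), $\Phi$ is injective on orbits. Hence $F$ is injective, and it sends consecutive visits to $U$ to consecutive visits to $F(U)$. This is condition (ii), and Proposition \ref{induce} completes the proof. \ep

\section{Corollaries and examples}\label{examples}

Without periodic points, conditions (A1) and (A2) are empty. Theorems \ref{converse} and \ref{main} therefore give the correspondence of \cite{BKM} with no side conditions.

\begin{corollary}
Up to conjugacy, the aperiodic substitutional systems are exactly the aperiodic stationary Bratteli--Vershik systems without odometer components. Each of them has a stationary model with one minimal path in each minimal component and no others.
\end{corollary}

In the next two statements we use that a perfect system satisfying (A1) has no growing periodic orbit. Indeed, the ends of such an orbit are isolated by Remark \ref{growends}(2), and if it has no ends, then its own points are isolated.

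\begin{corollary}
Suppose that all letters of $\sigma$ are growing. Then $X_\sigma$ has a stationary model if and only if its finite runs have bounded length. If $X_\sigma$ is a Cantor set, this happens if and only if it is aperiodic.
\end{corollary}

Let $\Gamma$ be the bipartite graph whose vertices are the ends of short periodic orbits and whose edges are the unbounded types.

\begin{corollary}\label{transitive}
Suppose that $X_\sigma$ is a Cantor set with a dense orbit. It has a stationary model if and only if all its periodic orbits are short and no connected component of $\Gamma$ contains both an entrance and an exit of rate $0$.
\end{corollary}

\pf The dense orbit is recurrent, so $X_\sigma$ is a track which carries every track and every unbounded type. There is one class, and we may take $\kappa=1$. On a connected component of $\Gamma$, the solutions of (\ref{system}) are $f(\alpha)=e(\alpha)+c$ and $f(\beta)=e(\beta)-c$ with $c$ constant. If the component has an edge, a positive solution exists if and only if $\min e(\alpha)+\min e(\beta)>0$. Isolated vertices impose no condition. \ep

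\numbered{Example} The Cantor substitution $0\mapsto000$, $1\mapsto101$ has runs $10^{3^n}1$ of the growing orbit $0^\infty$. Condition (A1) fails, so the system has no stationary model.

\numbered{Example} Let
$$\sigma(0)=0,\qquad\sigma(a)=0aaba,\qquad\sigma(b)=bbab0.$$
Every point other than $0^\infty$ contains $\sigma^n(a)$ for all $n$, so its orbit is dense. The space is a Cantor set, and its only periodic orbit is short. Thus (A1) holds, and every point has a unique $\sigma$-representation.

The proof of Lemma \ref{finite} gives two entrances $\alpha_a,\alpha_b$ and two exits $\beta_a,\beta_b$, indexed by the letter next to the run. Their rates are
$$e(\alpha_a)=0,\qquad e(\alpha_b)=1,\qquad e(\beta_a)=1,\qquad e(\beta_b)=0.$$
The words $aa$, $ba$, $bb$ produce the runs $a0^na$, $b0^{2n}a$, $b0^nb$. So $\Gamma$ contains the path $\alpha_a,\beta_a,\alpha_b,\beta_b$. By Corollary \ref{transitive} there is no stationary model. If we change $\sigma(b)$ to $0bbab0$, both exits have rate $1$, and a stationary model exists.

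\numbered{Example} The multipliers in (\ref{system}) cannot always be taken equal. Let $\sigma(0)=0$ and
$$a\mapsto0a,\quad b\mapsto b0,\quad c\mapsto0c0,\quad d_1\mapsto0d_1ac,\quad d_2\mapsto0d_2c,\quad d_3\mapsto0d_3bc.$$
The system consists of $0^\infty$, three orbits with a single non-zero letter, and three isolated orbits containing $d_1$, $d_2$, $d_3$. The positive halves of the last three are the only tracks, and they lie in different classes. With the ends indexed as before, (\ref{system}) reads
$$\begin{array}{ll}
f(\alpha_a)+f(\beta_c)=\kappa_1,\qquad & f(\alpha_c)+f(\beta_a)=2\kappa_1,\\
f(\alpha_c)+f(\beta_c)=2\kappa_2, & \\
f(\alpha_c)+f(\beta_b)=\kappa_3, & f(\alpha_b)+f(\beta_c)=2\kappa_3.
\end{array}$$
The left column gives $f(\alpha_a)+f(\beta_b)=\kappa_1+\kappa_3-2\kappa_2$, so equal multipliers are impossible. However, there is a positive solution with $\kappa_1=\kappa_3=2$, $\kappa_2=1$, $f(\beta_a)=f(\alpha_b)=3$, and all other values of $f$ equal to $1$. Hence the system has a stationary model.

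\end{document}
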